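# Timelike Brownian Motion: A Covariant Completion of Nelson's Stochastic Theory for the Klein-Gordon Equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Poincaré-covariant Langevin equation is constructed for which preservation of the Born rule is equivalent to the Klein-Gordon equation, with the mass as a constant of integration. For every normalizable positive-energy state, its solutions are differentiable timelike world lines which exist for all times and obey the Born rule on every differentiable Cauchy surface. For smooth initial data they converge in law, as $c\to\infty$, to Nelson's diffusion, with no restriction on the quantum potential or on nodes.

## 1. Introduction

Nelson's stochastic theory [1] assigns to a solution $\psi$ of the Schrödinger equation the diffusion

$$d\mathbf X=\mathbf b\,dt+\sqrt{\hbar/m}\;d\mathbf w,\qquad \mathbf b=\frac{\hbar}{m}\,\mathrm{Im}\frac{\nabla\psi}{\psi}+\frac{\hbar}{2m}\nabla\ln|\psi|^2, \tag{1.1}$$

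where $\mathbf w$ is a standard Wiener process. The two parts of $\mathbf b$ are the current and osmotic velocities. The process has density $|\psi|^2$ at all times, and it exists even when $\psi$ has nodes [2].

Grössing [3] rewrote the Klein-Gordon equation as coupled equations for two such velocities. He concluded that Nelson's equations are recovered only if the quantum potential vanishes. His equivalence concerns velocity fields and does not provide a random motion. To obtain a positive density and timelike flow, he adds a vacuum energy term.

A complete relativistic counterpart of (1.1) should be a probability law on world lines in 3+1 dimensions such that

(i) almost every world line is timelike and future-directed,

(ii) the law depends covariantly on the wave function, with no preferred frame,

(iii) a Born rule, quadratic in the wave function, holds in all frames, and

(iv) the law tends to that of (1.1) as $c\to\infty$.

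Relativistic Markov processes generally need a velocity variable [4], and the existing constructions reflect this difficulty. Diffusions in spacetime [5,6,7] have sample paths which leave the light cone. So does the comoving diffusion of Morato and Viola [8], which also needs a timelike phase gradient. Other proposals use spatial jumps [9] or discrete time [10]. Causal random motions are known for the Dirac equation [11,12], where the spinor supplies a positive current. Finite-speed random motions have been studied further in [13]. Finally, the Klein-Gordon equation admits nonlocal causal currents [14,15,16], but their integral curves contain no noise. I know of no earlier Klein-Gordon process with all of the properties (i)–(iv).

In this paper I construct one. Section 2 gives the equation of motion and shows that its Fokker-Planck equation alone implies the Klein-Gordon equation. Section 3 proves (i)–(iii) for all normalizable positive-energy states, without a vacuum term. Section 4 proves (iv), and section 5 treats entangled particles. There are no external fields throughout.

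## 2. Complex spacetime and a Langevin equation for the Klein-Gordon theory

We set $\hbar=m=c=1$ and $\eta=\mathrm{diag}(1,-1,-1,-1)$, and write $V_+$ for the open future cone. A normalized positive-energy solution of $(\Box+1)\Psi=0$ has the form

$$\Psi(z)=(2\pi)^{-3/2}\int e^{-ip\cdot z}\phi(\mathbf p)\,d^3p,\qquad p^0=\sqrt{1+\mathbf p^2},\qquad \int p^0|\phi|^2d^3p=1. \tag{2.1}$$

It is holomorphic in the tube of points $z=x-iy$ with $y\in V_+$.

The reading of this tube as a phase space, with $|\Psi(z)|^2$ as a probability density, is due to Kaiser [15], who also found the associated conservation law. Brody and Hughston [17] relate $y$ to a momentum by the inversion used below, and positive tensors like (2.4) occur as "Brownian metrics" in [5]. What is added here is a stochastic dynamics on this space.

For the rest of this section, let $\Psi\not\equiv0$ be *any* holomorphic function on the tube. No wave equation is assumed. Write $\partial_\mu=\partial/\partial x^\mu$, $\tilde\partial_\mu=\partial/\partial y^\mu$, and

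$$\Psi=Re^{-iS},\qquad P=R^2,\qquad v_\mu=\partial_\mu S=-\mathrm{Im}\frac{\partial_\mu\Psi}{\Psi} \tag{2.2}$$

on $\Omega=\{P>0\}$. Since $\tilde\partial_\mu\Psi=-i\partial_\mu\Psi$, we have

$$\tilde\partial_\mu\ln P=-2v_\mu. \tag{2.3}$$

For $a\in V_+$ define

$$G^{\mu\nu}(a)=2a^\mu a^\nu-a^2\eta^{\mu\nu}. \tag{2.4}$$

In the rest frame of $a$ this is $a^2$ times the unit matrix, so it is positive definite.

Now fix a number $\beta>2$, for example $\beta=3$. The state of the particle is an event $x$ together with a velocity $U\in V_+$, whose length is allowed to fluctuate. The wave function is evaluated at $x-iy$, where

$$y=\beta\,U/U^2,\qquad\text{or equivalently}\qquad U=\beta\,y/y^2. \tag{2.5}$$

We introduce a relaxation time, a diffusion tensor and an osmotic velocity,

$$\theta=\beta-\frac1\beta,\qquad D^{\mu\nu}=\frac{\theta}{2\beta}G^{\mu\nu}(U),\qquad u^\mu=D^{\mu\nu}\partial_\nu\ln P. \tag{2.6}$$

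In ordinary units, $\theta=(\beta-\beta^{-1})\hbar/mc^2$. The equation of motion is the Itô equation

$$\boxed{\;dx^\mu=U^\mu d\tau,\qquad \theta\,dU^\mu=(v^\mu+u^\mu-U^\mu)\,d\tau+dM^\mu\;} \tag{2.7}$$

Here $\tau$ is an invariant parameter, and $M$ is a continuous local martingale with $d\langle M^\mu,M^\nu\rangle=2D^{\mu\nu}d\tau$.

Thus the velocity relaxes towards Nelson's drift $v+u$, as in the Ornstein-Uhlenbeck theory of Brownian motion [1]. Adding the two equations gives

$$d(x^\mu+\theta U^\mu)=(v^\mu+u^\mu)\,d\tau+dM^\mu. \tag{2.8}$$

This has the form of (1.1) exactly, at finite $c$ and for any quantum potential, although its coefficients depend on $U$.

To find the Fokker-Planck equation, put

$$W(y)=\frac{(y^2)^\beta}{I_\beta},\qquad I_\gamma=\int_{V_+}(y^2)^\gamma e^{-2y^0}d^4y,\qquad\text{so that}\qquad \tilde\partial_\mu W=2U_\mu W. \tag{2.9}$$

The integral $I_\gamma$ is finite for $\gamma>-1$, also when positive powers of $y^0$ are inserted. In the coordinates $(x,y)$, the generator of (2.7) is

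$$\mathcal L=U^\mu\partial_\mu-\frac12(\partial^\mu\ln P)\,\tilde\partial_\mu+\frac{1}{2\beta\theta}\,\frac{1}{PW}\,\tilde\partial_\mu\big(PW\,G^{\mu\nu}(y)\,\tilde\partial_\nu\ \cdot\ \big). \tag{2.10}$$

Its quadratic form is $\Gamma(f,g)=(2\beta\theta)^{-1}G^{\mu\nu}(y)\tilde\partial_\mu f\,\tilde\partial_\nu g$, and we write $\Gamma(f)=\Gamma(f,f)$.

To verify (2.10), note from (2.5) that

$$\tilde\partial^\nu U^\rho=-\beta^{-1}G^{\nu\rho}(U),\qquad G^{\mu\nu}(y)\,\tilde\partial_\nu U^\rho=-\beta\eta^{\mu\rho}.$$

Applied to $U^\rho$, the second term of (2.10) therefore gives $u^\rho/\theta$. By (2.3) and (2.9), the third gives

$$-\frac1{2\theta}\tilde\partial^\rho\ln(PW)=\frac{v^\rho-U^\rho}{\theta}.$$

Moreover, $\mathcal Lx^\mu=U^\mu$ and $\Gamma(U^\rho,U^\sigma)=D^{\rho\sigma}/\theta^2$. These are the drift and half the covariance prescribed by (2.7).

Now apply the formal adjoint of $\mathcal L$ to $PW$. The third term contributes nothing, since it is symmetric with respect to this density. The first two give

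$$\begin{aligned}\mathcal L^*(PW)&=-WU^\mu\partial_\mu P+\tfrac12\tilde\partial_\mu(W\partial^\mu P)=\tfrac12W\,\partial^\mu\tilde\partial_\mu P\\&=-W\,\partial^\mu(Pv_\mu)=W\,\mathrm{Im}\big(\overline\Psi\,\Box\Psi\big).\end{aligned} \tag{2.11}$$

In terms of the time $t=x^0$ of any inertial frame, the generator is $(U^0)^{-1}\mathcal L=\partial_t+L_t$. Hence $\mathcal L^*(PW)=0$ is precisely the Fokker-Planck equation $\partial_t\rho=L_t^*\rho$ for the "Born density"

$$\rho_t(\mathbf x,y)=U^0\,W(y)\,|\Psi(x-iy)|^2. \tag{2.12}$$

If $\Box\Psi=-\kappa\Psi$ with real $\kappa$, then (2.11) vanishes. Conversely, suppose it vanishes on a ball in $\Omega$. There the holomorphic function $\Box\Psi/\Psi$ is real, and hence equal to a constant $-\kappa$. By analytic continuation, $\Box\Psi=-\kappa\Psi$ on the whole tube. Taking the real part of $\Box\Psi/\Psi$ gives $\kappa=v^2-\Box R/R$. We have obtained:

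**Theorem 1.** *Let $\Psi\not\equiv0$ be holomorphic on the tube. The density (2.12) satisfies the Fokker-Planck equation of (2.7), on $\Omega$ or on any nonempty open part of it, if and only if $(\Box+\kappa)\Psi=0$ for a real constant $\kappa$. In that case $\kappa=1$ if and only if the Hamilton-Jacobi-Bohm equation $v^2=1+\Box R/R$ holds at a single point.*

In real spacetime, two coupled equations are needed to replace the Klein-Gordon equation [3]. Here conservation of probability suffices, and the second equation only fixes the value of the mass.

## 3. Timelike world lines and the Born rule in all frames

From now on $\Psi$ is given by (2.1), with no further condition on $\phi$. The coefficients of (2.7) are smooth on $\Omega$. In the time $t$, there is thus a unique solution $\xi_t=(\mathbf x_t,y_t)$ up to the time $\zeta$ at which it leaves all compact subsets of $\Omega$. We must exclude that it reaches a node, the speed of light, or infinity. The letter $C$ denotes constants.

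*Normalization.* Lorentz invariance and scaling give, for $k\in V_+$,

$$\int_{V_+}(y^2)^\gamma e^{-2k\cdot y}d^4y=I_\gamma\,(k^2)^{-\gamma-2}. \tag{3.1}$$

Applying $\Box_k$ yields $I_{\gamma+1}=(\gamma+1)(\gamma+2)I_\gamma$. Differentiating once, with $\gamma=\beta-1$, then yields

$$\int_{V_+}U^\mu\,We^{-2k\cdot y}d^4y=k^\mu(k^2)^{-\beta-2}. \tag{3.2}$$

By Plancherel's theorem, for any polynomial $f$,

$$\int|f(i\partial)\Psi(x-iy)|^2d^3x=\int|f(p)|^2e^{-2p\cdot y}|\phi|^2d^3p. \tag{3.3}$$

Equations (3.2) and (3.3) show that $\int\rho_t\,d^3x\,d^4y=\int p^0|\phi|^2d^3p=1$. We start the process with density $\rho_0$.

*An upper bound for the law.* We first show that

$$\mathbb E\,[\,h(\xi_T);\,T<\zeta\,]\le\int h\,\rho_T\qquad(h\ge0,\ T>0). \tag{3.4}$$

It suffices to take $h$ smooth, with compact support in the time-$T$ section of $\Omega$. Let $O$ be an open set with compact closure in $\Omega$ which contains this support.

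Multiply the drift and noise coefficients of $L_t$ by a smooth cutoff which equals 1 on $O$ and has compact support in $\Omega$. This defines a generator $\hat L_t$ and a process $\hat\xi$ on $\mathbb R^7$. Choose a smooth $\hat\rho>0$ which equals $\rho$ on $O$ and is constant outside a compact set. Then

$$q=(\hat L_t^*\hat\rho-\partial_t\hat\rho)/\hat\rho$$

is smooth, has compact support, and vanishes on $O$ by Theorem 1.

The function

$$g(t,\xi)=\mathbb E_{t,\xi}\Big[h(\hat\xi_T)\exp\Big(-\int_t^Tq(s,\hat\xi_s)\,ds\Big)\Big]$$

is nonnegative and has compact support. It is a classical solution of $\partial_tg+\hat L_tg=qg$; this uses only smooth dependence on initial data, and no ellipticity [18]. Integration by parts shows that $\int g\hat\rho\,d\xi$ is independent of $t$, so

$$\int g(0,\cdot)\,\hat\rho_0=\int h\rho_T .$$

The left side is at least the contribution of the paths which stay in $O$. On these paths $\hat\xi=\xi$, $\hat\rho_0=\rho_0$ and $q=0$. Letting $O$ increase to $\Omega$ proves (3.4).

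*No loss of probability.* Following an idea used for Bohmian trajectories [19], we control the three functions

$$F=\ln P,\qquad F=\ln y^2,\qquad F=\ln y^0$$

along the motion. For fixed $y$ put $\lambda=\sqrt{y^2}$, and let $\|\cdot\|$ be the Euclidean norm of tensor components in the rest frame of $y$. Set $a_1=\|\partial\Psi\|/|\Psi|$ and $a_2=\|\partial\partial\Psi\|/|\Psi|$.

In this norm, the first derivatives of each $F$ are bounded by $C(a_1+\lambda^{-1})$, and the second derivatives by $C(a_1^2+a_2+\lambda^{-2})$. For $\ln y^0$ this follows from $\|\tilde\partial y^0\|^2=G^{00}(y)/\lambda^2\le2(y^0)^2/\lambda^2$.

The last term of (2.10) expands to

$$\frac1{2\beta\theta}\Big[G^{\mu\nu}(y)\tilde\partial_\mu\tilde\partial_\nu+\big((8+2\beta)y^\nu-2G^{\mu\nu}(y)v_\mu\big)\tilde\partial_\nu\Big]. \tag{3.5}$$

Since $\|U\|=\beta/\lambda$, $\|G(y)\|=2\lambda^2$ and $\|v\|\le a_1$, we obtain

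$$P\big(|\mathcal LF|+\Gamma(F)\big)\le C(1+\lambda^2)\Big[(1+\lambda^{-2})|\Psi|^2+\|\partial\Psi\|^2+\|\partial\partial\Psi\|^2\Big].$$

Multiply by $W$ and integrate. By (3.3) and $1\le\|p\|^2\le2(p\cdot y)^2/\lambda^2$, the result is at most

$$C\int d^3p\,|\phi|^2\int_{V_+}(1+\lambda^2)\Big[\lambda^{-2}+\frac{(p\cdot y)^4}{\lambda^4}\Big]We^{-2p\cdot y}d^4y .$$

The inner integral is finite, and by Lorentz invariance it does not depend on $p$. This is why no moment condition on $\phi$ is needed. Hence, for all $t$,

$$\int\frac{|\mathcal LF|+\Gamma(F)}{U^0}\,\rho_t\;d^3x\,d^4y\le C. \tag{3.6}$$

By Itô's formula, the increment of $F$ along the path is $\int\mathcal LF\,dt/U^0$ plus a local martingale with quadratic variation $2\int\Gamma(F)\,dt/U^0$. Stop the process on leaving a compact set, apply (3.4), (3.6) and Doob's inequality, and let the compact set increase to $\Omega$. This gives

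$$\mathbb E\sup_{t<T\wedge\zeta}|F(t,\xi_t)-F(0,\xi_0)|\le C\,(T+\sqrt T).$$

All three functions thus stay bounded, almost surely, on $[0,T\wedge\zeta)$. The last two confine $y$ to a compact subset of $V_+$. The position stays bounded because $|d\mathbf x/dt|<1$, and $\ln P$ keeps the path away from the nodes. Therefore $\zeta=\infty$.

Both sides of (3.4) now have total mass one, so (3.4) is an equality. The same holds for any starting time. The resulting laws are consistent and define a process for all $t\in\mathbb R$.

*Other surfaces and other frames.* Let $\Sigma_r$ be the surface $x^0=\sigma(\mathbf x)+r$, with $\sigma\in C^1$ and $|\nabla\sigma|\le1$. Along a world line, $r(t)=t-\sigma(\mathbf x_t)$ has derivative $(U^0-\mathbf U\cdot\nabla\sigma)/U^0>0$.

Let $h(\mathbf x,y)$ be continuous with compact support. Let $e(r)$ be its expectation at the crossing of $\Sigma_r$, counting zero if there is no crossing. The function $e$ is continuous, since $r(t)$ can have a finite limit as $t\to\pm\infty$ only if $|\mathbf x_t|\to\infty$. For a test function $k$, changing variables from $r$ to $t$ on each path and using (2.12) gives

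$$\int k(r)e(r)\,dr=\int k\big(t-\sigma(\mathbf x)\big)\,h\,(U^0-\mathbf U\cdot\nabla\sigma)\,WP\;dt\,d^3x\,d^4y .$$

Both sides integrate $k$ against a continuous function of $r$, and these two functions must agree. The distribution at the crossing of $\Sigma_0$ is therefore

$$(U^0-\mathbf U\cdot\nabla\sigma)\,WP\,d^3x\,d^4y=|\Psi(x-iy)|^2\,W(y)\,U^\mu d\Sigma_\mu\,d^4y. \tag{3.7}$$

In particular, on a hyperplane $t'=\text{const}$ of another inertial frame, it is the density (2.12) of that frame. The crossing time is a stopping time. By the strong Markov property, the path continues from there as a solution of the covariant equation (2.7). By uniqueness, both frames construct the same law on world lines. To summarize:

**Theorem 2.** *For every state (2.1), equation (2.7) has a solution for all $t\in\mathbb R$ with densities (2.12), and its law is unique. Almost surely the world line is continuously differentiable, timelike and future-directed, and $x-iy$ never meets a zero of $\Psi$. The law is covariant under proper orthochronous Poincaré transformations. Every $C^1$ Cauchy surface is crossed with the distribution (3.7).*

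The position statistics can be identified explicitly. For continuous $\phi$ of compact support, integrating (3.7) over $y$ by means of (3.2) gives the flux of

$$J^\mu(x)=\frac1{(2\pi)^3}\iint\frac{p^\mu+p'^\mu}{2}\Big(\frac{2}{1+p\cdot p'}\Big)^{\beta+2}e^{i(p'-p)\cdot x}\,\overline{\phi(\mathbf p')}\,\phi(\mathbf p)\,d^3p\,d^3p'. \tag{3.8}$$

This is one of the causal currents of Petzold and collaborators [14], on which recent work on the localization of the scalar boson is based [16]. It differs from the usual Klein-Gordon current by a form factor which is close to 1 for small momentum transfer. Theorem 2 realizes its localization probabilities, on all these surfaces at once, by a single Brownian motion.

## 4. Nelson's stochastic theory as a limiting case for arbitrary quantum potential

Let $\psi(t,\mathbf X)$ solve $i\partial_t\psi=-\frac12\nabla^2\psi$. We assume that its initial value $\psi_0$ is normalized and has square-integrable derivatives of all orders. Nodes are allowed, and we put $\mathbf b=0$ on them.

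Keeping $\hbar=m=1$ and setting $c=1/\varepsilon$ amounts to using the time $t=\varepsilon^2x^0$ and the position $\mathbf X=\varepsilon\mathbf x$. The corresponding state (2.1) is

$$\phi_\varepsilon(\mathbf p)=N_\varepsilon\,\varepsilon^{-3/2}\,\hat\psi_0(\mathbf p/\varepsilon),$$

with a normalization factor $N_\varepsilon\to1$. Let $(\mathbf X^\varepsilon_t,y^\varepsilon_t)$, $0\le t\le T$, be the process of Theorem 2 in these variables.

The parameter $\beta$ stays fixed. The instantaneous speed thus remains of order $c$, and the limit requires an average over the rapidly changing velocity.

*Convergence of the coefficients.* We have $\Psi=\varepsilon^{3/2}e^{-ix^0}\Phi_\varepsilon$, where

$$\Phi_\varepsilon(t,\mathbf X,y)=\frac{N_\varepsilon}{(2\pi)^{3/2}}\int e^{i\mathbf k\cdot\mathbf X-i\omega_\varepsilon t-p\cdot y}\,\hat\psi_0(\mathbf k)\,d^3k,\qquad \mathbf p=\varepsilon\mathbf k,\quad \omega_\varepsilon=\frac{p^0-1}{\varepsilon^2}.$$

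Here $0\le\omega_\varepsilon\le\mathbf k^2/2$ and $\omega_\varepsilon\to\mathbf k^2/2$. Put $\Phi_0=e^{-y^0}\psi$ and $\ell=(U^0)^{-1}+(U^0)^3$.

The integral $\int\ell\,We^{-y^0}d^4y$ is finite, because $1/U^0\le y^0/\beta$ and $\beta>2$. By dominated convergence, the map $\mathbf p\mapsto e^{-p\cdot y}\in L^2(\ell Wd^4y)$ is therefore continuous at $\mathbf p=0$. Its squared norm is at most $C(p^0)^3$, since the boost to the rest frame of $p$ changes $U^0$ by a factor between $1/(2p^0)$ and $2p^0$. Plancherel's theorem and dominated convergence in $\mathbf k$ now give, uniformly for $t\le T$,

$$(\Phi_\varepsilon,\nabla\Phi_\varepsilon,\partial_t\Phi_\varepsilon)\to(\Phi_0,\nabla\Phi_0,\partial_t\Phi_0)\quad\text{in }L^2(\ell W\,d^3X\,d^4y). \tag{4.1}$$

The density of the process, $\varrho_\varepsilon=U^0W|\Phi_\varepsilon|^2$, hence converges in $L^1$ to $\varrho_0=U^0W|\Phi_0|^2$. The limit is the product of $|\psi|^2d^3X$ with the measure

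$$\mu=U^0\nu,\qquad \nu=We^{-2y^0}d^4y .$$

Both $\mu$ and $\nu$ are probability measures, by (2.9) and (3.2).

Since $d\tau=dt/(\varepsilon^2U^0)$, the spatial part of (2.8) reads

$$\mathbf Z^\varepsilon_t:=\mathbf X^\varepsilon_t+\varepsilon\theta\,\mathbf U_t=\mathbf Z^\varepsilon_0+\int_0^t\mathbf B_\varepsilon\,ds+\mathbf M^\varepsilon_t,\qquad d\langle M^{\varepsilon,i},M^{\varepsilon,j}\rangle=\frac{2D^{ij}}{U^0}dt, \tag{4.2}$$

with

$$B^i_\varepsilon=\frac1{U^0}\Big[\mathrm{Im}\frac{\nabla_i\Phi_\varepsilon}{\Phi_\varepsilon}+2D^{ij}\,\mathrm{Re}\frac{\nabla_j\Phi_\varepsilon}{\Phi_\varepsilon}+2\varepsilon D^{i0}\,\mathrm{Re}\frac{\partial_t\Phi_\varepsilon}{\Phi_\varepsilon}\Big].$$

We define $\mathbf B_0$ by the same formula with $\varepsilon=0$, and as zero at the nodes. As $|D^{\mu\nu}|\le C(U^0)^2$, equation (4.1) implies

$$\varrho_\varepsilon\mathbf B_\varepsilon\to\varrho_0\mathbf B_0,\qquad \varrho_\varepsilon\frac{D^{ij}}{U^0}\to\varrho_0\frac{D^{ij}}{U^0}\qquad\text{in }L^1(dt\,d^3X\,d^4y), \tag{4.3}$$

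and also, uniformly in $t\le T$ and small $\varepsilon$,

$$\mathbb E|\mathbf B_\varepsilon|^2+\mathbb E(U^0)^2\le C. \tag{4.4}$$

The averages of the limiting coefficients follow from (3.1). Two derivatives at $\gamma=\beta-2$, and the recursion for $I_\gamma$, give

$$\int U^iU^jd\nu=\frac{\beta^3I_{\beta-2}}{2I_\beta}\delta^{ij}=\frac{\beta\,\delta^{ij}}{2(\beta^2-1)},\qquad \int U^\mu U_\mu\,d\nu=\frac{\beta^2I_{\beta-1}}{I_\beta}=\frac{\beta}{\beta+1}.$$

With our choice of $\theta$, therefore,

$$\int\frac{2D^{ij}}{U^0}d\mu=\frac\theta\beta\,\frac{\beta^2}{\beta^2-1}\,\delta^{ij}=\delta^{ij},\qquad \int\mathbf B_0\,d\mu=\mathbf b. \tag{4.5}$$

These are Nelson's coefficients. It remains to justify the averaging and to pass to the limit.

*Averaging.* We use the perturbed test function method [20]. Let $A$ be the operator $(U^0)^{-1}\mathcal L$ for the plane wave at rest, $P=e^{-2y^0}$, acting on functions of $y$. It is elliptic, and for $g\in C_c^\infty(V_+)$ and smooth $f$ it satisfies

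$$\int f\,Ag\,d\mu=-\int\Gamma(f,g)\,d\nu .$$

The functions $Ag$ are dense among the functions of mean zero in $L^1(\mu)$. By the Hahn-Banach theorem, it is enough to show that a bounded $f$ which annihilates all of them is constant. Such an $f$ is smooth and obeys $Af=0$, by elliptic regularity. Take

$$\chi_n=\chi(n^{-1}\ln y^0)\,\chi(n^{-1}\ln y^2),$$

where $\chi\in C_c^\infty(\mathbb R)$ equals 1 near 0. These cutoffs have compact support in $V_+$. They satisfy $\Gamma(\chi_n)\le C/n^2$, because $\Gamma(\ln y^0)$ and $\Gamma(\ln y^2)$ are bounded. Testing $Af=0$ against $\chi_n^2f$ and using the Cauchy-Schwarz inequality gives

$$\int\chi_n^2\,\Gamma(f)\,d\nu\le4\int f^2\,\Gamma(\chi_n)\,d\nu\to0 .$$

So $f$ is constant, as required.

Next let $a(t,\mathbf X)$ and $g(y)$ be smooth with compact support. By (2.10) and (3.5),

$$\big|(U^0)^{-1}\mathcal L(ag)-a\,Ag\big|\le C\varepsilon\Big(1+\frac{|\nabla\Phi_\varepsilon|+|\partial_t\Phi_\varepsilon|}{|\Phi_\varepsilon|}\Big).$$

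The right side has expectation $O(\varepsilon)$ by (4.1). The generator in the time $t$ is $\varepsilon^{-2}(U^0)^{-1}\mathcal L$. In Itô's formula for $\varepsilon^2ag$, both the boundary terms and the quadratic variation are $O(\varepsilon^2)$. Hence

$$\mathbb E\sup_{t\le T}\Big|\int_0^ta\,Ag\;ds\Big|\to0. \tag{4.6}$$

Now suppose that $\varrho_\varepsilon H_\varepsilon\to\varrho_0H$ in $L^1$, as in (4.3), and put $\bar H=\int H\,d\mu$. Let $h(t,\mathbf X)$ be bounded and continuous, and let $\delta>0$. By the density just proved, $H-\bar H$ lies within $\delta$ of a finite sum $K=\sum a_j\,Ag_j$ in $L^1(\varrho_0)$. Since $h+K$ is bounded,

$$\mathbb E\int_0^T|H_\varepsilon-h-K|\,dt\to\int|H-h-K|\,\varrho_0\le\delta+\int|\bar H-h|\,|\psi|^2dt\,d^3X .$$

Using (4.6) for $K$ and letting $\delta\to0$, we obtain

$$\limsup_{\varepsilon\to0}\;\mathbb E\sup_{t\le T}\Big|\int_0^t(H_\varepsilon-h)\,ds\Big|\le\int|\bar H-h|\,|\psi|^2\,dt\,d^3X. \tag{4.7}$$

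*Passage to the limit.* By (4.4), the drift integrals in (4.2) have Hölder-$\frac12$ norms which are bounded in mean square. Also $\mathbb E|\mathbf M^\varepsilon_t-\mathbf M^\varepsilon_s|^4\le C|t-s|^2$, by (4.4) and the Burkholder inequality. The initial laws converge, so the pairs $(\mathbf Z^\varepsilon,\mathbf M^\varepsilon)$ are tight in the space of continuous paths.

To compare $\mathbf X^\varepsilon$ with $\mathbf Z^\varepsilon$, take a time grid of spacing $\varepsilon^{3/2}$. By (4.4), the probability that $\varepsilon|\mathbf U|>\delta$ at some grid point is at most $C\varepsilon^{1/2}/\delta^2$. Between grid points $\mathbf X^\varepsilon$ moves by at most $\varepsilon^{1/2}$, since its speed is below $1/\varepsilon$. The largest oscillation of $\mathbf Z^\varepsilon$ over a grid interval tends to zero in probability, by tightness. Thus $\sup_t|\mathbf X^\varepsilon_t-\mathbf Z^\varepsilon_t|\to0$ in probability.

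Let $(\mathbf X,\mathbf w)$ be any limit point in law of $(\mathbf X^\varepsilon,\mathbf M^\varepsilon)$. Then $\mathbf X_t$ has density $|\psi(t,\cdot)|^2$. By (4.5) and (4.7), the covariations of $\mathbf M^\varepsilon$ tend to $\delta^{ij}t$ in mean. Together with the fourth-moment bound, this shows that $w^i_t$ and $w^i_tw^j_t-\delta^{ij}t$ are martingales in the filtration of $(\mathbf X,\mathbf w)$. By Lévy's theorem, $\mathbf w$ is a Wiener process.

Applying (4.7) to $\mathbf B_\varepsilon$ gives, for bounded continuous $\mathbf h$,

$$\mathbb E\Big[1\wedge\sup_{t\le T}\Big|\mathbf X_t-\mathbf X_0-\mathbf w_t-\int_0^t\mathbf h(s,\mathbf X_s)ds\Big|\Big]\le\int|\mathbf b-\mathbf h|\,|\psi|^2dt\,d^3X .$$

The right side equals $\mathbb E\int_0^T|\mathbf b-\mathbf h|(s,\mathbf X_s)\,ds$ and can be made arbitrarily small. Hence $\mathbf X$ solves (1.1). Moreover,

$$\mathbb E\int_0^T|\mathbf b(t,\mathbf X_t)|^2dt\le2T\int|\nabla\psi_0|^2d^3X<\infty .$$

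Two weak solutions of $d\mathbf X=\mathbf b\,dt+d\mathbf w$ with the same initial distribution, for both of which $\int_0^T|\mathbf b|^2dt$ is almost surely finite, have the same law ([21], Proposition 5.3.10). All limit points therefore coincide, and we have proved:

**Theorem 3.** *Let $\psi_0$ be normalized, with square-integrable derivatives of all orders. For every fixed $\beta>2$ and $T>0$, the trajectories $\mathbf X^\varepsilon$ converge in law in $C([0,T];\mathbb R^3)$, as $c=1/\varepsilon\to\infty$, to Nelson's diffusion (1.1) with initial density $|\psi_0|^2$ and diffusion coefficient $\hbar/2m$.*

The condition of a vanishing quantum potential in [3] comes from requiring the relativistic velocity fields to obey Nelson's equations literally. Theorem 3 needs no such condition. The quantum potential may even be unbounded near nodes.

## 5. Entangled particles and nonlocality

Consider $n$ free particles of equal mass. Their wave function $\Psi(z_1,\dots,z_n)$ has the form (2.1) in each argument, with $\int|\phi|^2\prod_ap_a^0\,d^3p_a=1$.

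Choose an inertial frame. Let particle $a$ obey (2.7) with $d\tau_a=dt/U_a^0$, driven by its own independent Wiener process. Its velocities $v_a$ and $u_a$ are computed from the derivatives of $\Psi$ with respect to $z_a$, at $x_1^0=\dots=x_n^0=t$. The generator and the Born density are

$$\sum_a\frac{\mathcal L_a}{U_a^0},\qquad \rho_t=|\Psi|^2\prod_aU_a^0\,W(y_a). \tag{5.1}$$

Identity (2.11) holds in each argument separately. Multiplying it by $\prod_{b\ne a}U_b^0W(y_b)$ and summing over $a$ gives the Fokker-Planck equation for (5.1), and with it (3.4).

The estimate (3.6) holds for each $\mathcal L_a$, applied to $\ln P$, $\ln y_a^2$ and $\ln y_a^0$. Indeed, by (3.2), every other particle merely contributes the factor $p_b^0$ which is already present in the normalization. The process thus exists for all times and has density (5.1).

Section 4 carries over with the product weight $\prod_a\ell(y_a)$, the measure $\mu^{\otimes n}$, the operator $\sum_aA_a$ and products of the cutoffs. In the drift of particle $a$, the derivative $\partial_t$ is replaced by the derivative in that particle's time argument. The quadratic form of $\sum_aA_a$ is a sum of $n$ terms, each integrated against a probability measure, so the cutoff argument is unchanged. The martingales of different particles have zero covariation.

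Consequently, *for initial data with square-integrable derivatives of all orders, the trajectories converge in law to Nelson's diffusion on $\mathbb R^{3n}$.*

Every world line is timelike, yet for an entangled state the acceleration of one particle depends on the simultaneous states of the others. For $n>1$ the law refers to the chosen frame, as in the hypersurface Bohm-Dirac models [22], and the Born rule is asserted only in that frame.

## 6. Conclusions and Outlook

For a free Klein-Gordon particle of positive energy, the requirements (i)–(iv) are compatible, and the Langevin equation (2.7) meets all of them. The particle has a definite timelike velocity, which relaxes towards the sum of the current and osmotic velocities within a time of order $\hbar/mc^2$. Nelson's nondifferentiable paths appear when this time tends to zero. The coupled velocity equations of [3] are replaced by a single condition, namely that this motion preserves the Born density.

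The result has limits. The wave function is taken to be single-valued and holomorphic, so Theorem 1 does not derive the quantization of circulation. The parameter $\beta$ remains free: it sets the form factor in (3.8), but drops out of the limit. The particle does not act back on the wave.

The main open problem is the inclusion of external fields, since these in general destroy the analyticity on which the construction rests.
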